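# Semilinear Maxwell equations in a bounded domain without sign or convexity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Mederski proved that $\operatorname{curl}\operatorname{curl}E+\lambda E=\partial_EF(x,E)$, with the perfect conductor boundary condition, has a ground state and, for even $F$, infinitely many solutions, provided $\lambda\le0$ and $F$ is convex. For isotropic media with piecewise continuous coefficients we obtain a Nehari–Pankov ground state for every real $\lambda$ and for sign-changing potentials. We also obtain solutions of arbitrarily large energy with no convexity, monotonicity or sign condition. The results hold on every bounded Lipschitz domain and for all subcritical exponents.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $2<p<6$ and $p'=p/(p-1)$. We study
$$
\operatorname{curl}\operatorname{curl}E+V(x)E=f(x,E)\ \text{ in }\Omega,\qquad \nu\times E=0\ \text{ on }\partial\Omega, \tag{1}
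$$
where $f=\partial_uF$ and $V$ is a bounded measurable field of symmetric matrices.

Write $|\cdot|_q$ for the $L^q$ norm. Let $X$ be the closure of $C_c^\infty(\Omega,\mathbb R^3)$ in the norm $|E|_p+|\operatorname{curl}E|_2$, and let
$$\mathcal W=\{E\in X:\operatorname{curl}E=0\}\supset\nabla W^{1,p}_0(\Omega).$$
Put $G=F-\frac12Vu\cdot u$ and $g=\partial_uG$. Solutions of (1) are the critical points in $X$ of
$$J(E)=J_G(E)=\frac12|\operatorname{curl}E|_2^2-\int_\Omega G(x,E)\,dx .$$
The letters $c,C$ denote positive constants.

### Known results

- Bartsch and Mederski [BM1, Theorem 2.2] treat $V=\lambda\le0$ on convex domains and on simply connected domains with connected $C^{1,1}$ boundary. Under their conditions (F1)–(F7), which include convexity of $F$, they find a solution minimizing $J$ on the Nehari–Pankov manifold. For even $F$ they find infinitely many solutions.
- In [BM2, Theorem 2.2] they allow anisotropic media with $-V$ uniformly positive definite, again under a convexity hypothesis. They assume that a space of fields with $\operatorname{div}(VE)=0$ embeds compactly in $L^p$, and verify this for $C^2$ domains and Lipschitz $V$.
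- Mandel [M2] uses duality on $C^1$ domains with an exterior ball condition. There $V=0$, or $-V\in W^{1,3}$ is uniformly positive definite, and $F$ is radial and strictly convex.
- Positive $\lambda$ and nonconvex $F$ have been treated under cylindrical symmetry, which eliminates $\mathcal W$; see [BM1, Theorem 2.3], [BM3, Section 3] and, on $\mathbb R^3$, [BDPR].

To my knowledge, without symmetry the existence of solutions with nonzero curl was open for $\lambda>0$, even for $f=|E|^2E$. The obstacle is that $J$ is then no longer concave along $\mathcal W$.

### New results

For ground states we assume the following.

**(H1)** $F$ is measurable in $x$ and $C^1$ in $u$, $F(x,0)=0$, and $f(x,u)=o(|u|)$ as $u\to0$ uniformly in $x$. Moreover $|f|\le C(1+|u|^{p-1})$, $F\ge c|u|^p-C$, and
$$
F(x,tu+y)\ge F(x,u)+\tfrac{t^2-1}2f(x,u)\cdot u+t f(x,u)\cdot y\qquad(t\ge0,\ u,y\in\mathbb R^3). \tag{N}
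$$

**(H2)** There is an open set $\Omega_0\subset\Omega$, possibly empty, with $V\le0$ a.e. outside $\Omega_0$. On $\Omega_0$ the potential $V$ is a continuous scalar function of arbitrary sign, and $f(x,u)=\chi(x,|u|)u$ is continuous in $(x,u)$. We set $\chi(x,0)=0$.

Inequality (N) is condition (F5)(i) of [BM2]. Conditions (F1)–(F7) of [BM1] imply (H1); for (N), see the proof of [BM1, Lemma 5.2].

Let $A(x)\ge0$ be the negative part of $V(x)$. By Lemma 1 below, $X/\mathcal W$ is a Hilbert space with norm $|\operatorname{curl}E|_2$, and
$$\langle TE,E\rangle=\inf_{w\in\mathcal W}|A^{1/2}(E+w)|_2^2$$
defines a compact self-adjoint operator $T$ on it. Let $\widetilde X\subset X$ be the preimage of the sum of its eigenspaces with eigenvalue at least $1$. If $V\ge0$, then $\widetilde X=\mathcal W$. With $\mathbb R_+=[0,\infty)$, define
$$
\mathcal N=\Big\{E\notin\widetilde X: J(E)=\max_{\mathbb R_+E+\widetilde X}J\Big\},\qquad
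c_*=\inf_{E\notin\widetilde X}\ \sup_{\mathbb R_+E+\widetilde X}J .
$$
Under the hypotheses of [BM1], these are the Nehari–Pankov manifold and the ground state level of that paper.

**Theorem A.** *Assume (H1) and (H2). Then (1) has a solution $E\in\mathcal N$ with*
$$J(E)=\min_{\mathcal N}J=c_*>\sup_{\widetilde X}J\ge0 .$$
*In particular $\operatorname{curl}E\ne0$. This solution satisfies $\chi(x,|E|)\ge V(x)$ a.e. in $\Omega_0$, and it has the least energy among all solutions outside $\widetilde X$ with this property.*

Call $G$ *admissible* if it is measurable in $x$, $C^1$ in $u$, $G(x,0)=0$, and
$$
|g(x,u)|\le C(1+|u|^{p-1}),\qquad g(x,u)\cdot u-2G(x,u)\ge c|u|^p-C. \tag{2}
$$
These conditions do not restrict $V$ and require no particular behaviour near $u=0$.

**Theorem B.** *Let $G$ be admissible and even in $u$. Suppose there is an open set $\Omega_0\subset\Omega$ such that*

- *$g$ is continuous on $\Omega_0\times\mathbb R^3$, and $G(x,\cdot)$ is radial for $x\in\Omega_0$;*
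- *$G(x,\cdot)$ is convex for a.e. $x\notin\Omega_0$.*

*Then (1) has solutions $E_k$ with $J(E_k)\to\infty$ and $|\operatorname{curl}E_k|_2\to\infty$. In particular, this holds under (H1) and (H2) if $F$ is even.*

The case $\Omega_0=\emptyset$ contains [BM1, Theorem 2.2]. It extends that theorem to all Lipschitz domains and all bounded $V\le0$, with no embedding hypothesis and no strict convexity. The main novelty is the case $\Omega_0\neq\emptyset$.

**Examples.** Let $V$ and $\Gamma$ be bounded scalar functions, continuous on an open subset of full measure, with $\inf\Gamma>0$. Both theorems apply to
$$\operatorname{curl}\operatorname{curl}E+V(x)E=\Gamma(x)|E|^{p-2}E,$$
and so to $V=\lambda$ for every $\lambda\in\mathbb R$. Theorem B also allows additional terms $K|E|^{q-2}E$ with $1<q<p$ and $K\in\mathbb R$.

For $\lambda>0$, ground states cannot be defined by minimizing over all nontrivial solutions. Curl-free solutions already obstruct this, compare [BDPR, M1]. Excluding them does not help:

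**Proposition C.** *Let $V=\lambda>0$ and $f=|u|^{p-2}u$. Every nontrivial solution has positive energy, and there are solutions with nonzero curl and arbitrarily small energy.*

Our solutions are weak solutions, and we claim no further regularity. Nonconvex $G$ that are anisotropic, or merely measurable in $x$, are not covered.

### Method and credits

In both proofs we solve a convex problem and then correct the solution. The reduction in Section 2 follows [BM2].

For Theorem A we select an extremal solution of the convexified problem, an idea from scalar nonconvex minimization [Za]; see also [FFM]. The new difficulty is that the solenoidal part of $E$ is not known to be continuous. Lemma 5 deals with it.

For Theorem B we replace the material law by a monotone one and use convex integration, as in work on the Perona–Malik equation [Zh, KY]. We combine this with partial regularity in the spirit of [AG] and the Baire argument of [K].

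## 2. The convex problem

For $E\in X$, extended by zero, put $z=\operatorname{curl}\big(\frac1{4\pi|x|}*\operatorname{curl}E\big)$. Then on $\mathbb R^3$
$$
E=z+\nabla w,\quad \operatorname{div}z=0,\quad |z|_6+|\nabla z|_2\le C|\operatorname{curl}E|_2,\quad w\in W^{1,p}_{loc}. \tag{3}
$$
In place of the Helmholtz decomposition of $X$ we use the regular decomposition known from the linear theory, see [PZ].

**Lemma 1.** *We have $X=\mathcal V\oplus\mathcal W$ with a closed subspace $\mathcal V\subset H_0^1(\Omega,\mathbb R^3)$ on which $\|v\|:=|\operatorname{curl}v|_2$ is equivalent to the $H^1$ norm. In particular, $\mathcal V$ embeds compactly in $L^p$.*

*Proof.* Take a ball $B\supset\overline\Omega$. On the Lipschitz set $\Omega'=B\setminus\overline\Omega$ we have $\nabla w=-z$. Subtract from $w$ its mean on each of the finitely many components of $\Omega'$, and apply a fixed linear extension operator. This gives $w_0$ with $\|w_0\|_{H^2(B)}\le C|\operatorname{curl}E|_2$.

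The field $RE=z+\nabla w_0$ vanishes on $\Omega'$, so it lies in $H_0^1(\Omega,\mathbb R^3)\subset X$. It depends linearly on $\operatorname{curl}E$, has the same curl as $E$, and satisfies $\|RE\|_{H^1}\le C|\operatorname{curl}E|_2$. Thus $R$ is a bounded projection with kernel $\mathcal W$. Take $\mathcal V=RX$. ∎

Integrating $\frac d{dt}(t^{-2}G(x,tn))$ over $t\ge1$ for unit vectors $n$ shows that every admissible $G$ satisfies
$$
G\ge c|u|^p-C,\qquad g\cdot u\ge c|u|^p-C. \tag{4}
$$

Now let $H$ be admissible and convex in $u$, and put $h=\partial_uH$. We call critical points of $J_H$ *$H$-solutions*. Define
$$
\Psi(u)=\min_{w\in\mathcal W}\int_\Omega H(x,u+w)\quad(u\in L^p),\qquad I(v)=\tfrac12\|v\|^2-\Psi(v)\quad(v\in\mathcal V).
$$
The minimum exists by (4) and convexity, since $\mathcal W$ is closed in $L^p$.

**Lemma 2.** *The functional $I$ is $C^1$, satisfies the Palais–Smale condition, and tends to $-\infty$ at infinity on finite-dimensional subspaces. If $I'(v)=0$, every minimizer $E$ of $\int H$ on $v+\mathcal W$ is an $H$-solution with $J_H(E)=I(v)$. If $H$ is even, there are $H$-solutions with $|\operatorname{curl}E_k|_2\to\infty$.*

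*Proof.* The functional $\Psi$ is convex and continuous on $L^p$. If $E$ is a minimizer in $u+\mathcal W$, then $D=h(x,E)$ annihilates $\mathcal W$. Hence
$$
\Psi(u)+\int D\cdot y\le\Psi(u+y)\le\int H(x,E+y)=\Psi(u)+\int D\cdot y+o(|y|_p).
$$
So $\Psi$ is Fréchet differentiable with $\Psi'(u)=D$. Being convex, it is $C^1$. This also proves the assertion about critical points.

Let $(v_n)$ be a Palais–Smale sequence, with minimizers $E_n\in v_n+\mathcal W$. By (2),
$$c|E_n|_p^p-C\le2I(v_n)-I'(v_n)v_n\le C(1+\|v_n\|).$$
Thus $\|v_n\|^2=2I(v_n)+2\int H(x,E_n)\le C(1+\|v_n\|)$, and $(v_n)$ is bounded. By Lemma 1, $\Psi'$ is compact on $\mathcal V$, so a subsequence converges.

By (4), $\Psi(v)\ge c\operatorname{dist}_{L^p}(v,\mathcal W)^p-C$. This distance is a norm on $\mathcal V$, which gives the behaviour on finite-dimensional subspaces.

Finally, let $Z_k$ be the closed span of the vectors of index at least $k$ in an orthonormal basis of $\mathcal V$. By compactness, $\beta_k=\sup_{Z_k\setminus\{0\}}|v|_p/\|v\|\to0$. Hence $I\ge\frac12\beta_k^{-2}-C$ on the sphere of radius $1/\beta_k$ in $Z_k$.

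The fountain theorem [W, Theorem 3.6] gives critical values tending to $+\infty$ for any even $C^1$ Palais–Smale functional that tends to $-\infty$ on finite-dimensional subspaces and whose infima on suitable spheres of $Z_k$ tend to $+\infty$. Since $I\le\frac12\|v\|^2+C$, the corresponding critical points are unbounded. ∎

## 3. Proof of Theorem A

### 3.1. Convexification

Taking $t=1$ in (N) shows that $F$ is convex, so $f\cdot u\ge F\ge0$. Taking $y=0$ gives
$$\tfrac12f(x,u)\cdot u-F(x,u)\ge\tfrac{t^2}2F(x,u)-F(x,tu)\ge(ct^2-Ct^p)|u|^p-C\qquad(0<t\le1).$$
Choosing $t$ small shows that (H1) implies admissibility.

For $x\in\Omega_0$, (N) with $y=0$ says that $F$ is a convex function of $|u|^2$. So $\chi\ge0$ is nondecreasing in $s=|u|$. Conversely, any nonnegative nondecreasing $\chi$ gives (N), because $|tu+y|^2\ge t^2|u|^2+2tu\cdot y$. Also, $\chi$ is continuous on $\Omega_0\times[0,\infty)$ and tends to $\infty$ uniformly as $s\to\infty$.

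Outside $\Omega_0$ put $H=G$ and $m=0$. On $\Omega_0$ put
$$
H(x,u)=\int_0^{|u|}(\chi(x,s)-V(x))_+\,s\,ds,\qquad m(x)=\int_0^\infty(V(x)-\chi(x,s))_+\,s\,ds .
$$
The function $m$ is bounded, and continuous on $\Omega_0$. Let $M=\int_\Omega m$.

We have $H=\frac12Au\cdot u+\widehat F$, where $\widehat F$ is obtained from $F$ by replacing $\chi$ with $(\chi-V_+)_+$ on $\Omega_0$. Thus $\widehat F$ satisfies (H1), and $H\geq 0$ is convex and admissible. Let $\Psi$ and $I$ be as in Section 2.

For a field $E$ let
$$Z(E)=\{x\in\Omega_0:\chi(x,|E(x)|)<V(x)\}.$$
The definitions give
$$
G\ge H-m,\qquad\text{and}\qquad G(x,E)=H(x,E)-m,\quad g(x,E)=h(x,E)\quad\text{outside }Z(E). \tag{5}
$$

**Lemma 3.** *For $v\in\mathcal V$ we have $\sup_{v+\mathcal W}J=I(v)+M$.*

*Proof.* The inequality $\le$ follows from (5). For the converse it suffices to show, for $u\in L^p$, that
$$\inf_{w\in\mathcal W}\int G(x,u+w)\le\int H(x,u)-M.$$

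First let $u$ be bounded and continuous, so that $Z(u)$ is open, and let $\varepsilon>0$. For $x_0\in Z(u)$ choose $\rho>|u(x_0)|$ with $\chi(x_0,\rho)=V(x_0)$. The functions
$$\psi_\tau=\big(\tau-\rho|x-x_0|-u(x_0)\cdot(x-x_0)\big)_+$$
are supported on homothetic convex bodies, on which $|u(x_0)+\nabla\psi_\tau|=\rho$ a.e. For small $\tau$ the support lies in $Z(u)$, and by continuity $G(x,u+\nabla\psi_\tau)\le-m(x)+\varepsilon$ a.e. on it.

By Vitali's theorem, countably many disjoint such supports cover almost all of $Z(u)$. The sum $\psi\in W_0^{1,p}(\Omega)$ of the corresponding functions satisfies
$$\int G(x,u+\nabla\psi)\le\int H(x,u)-M+\varepsilon|\Omega|.$$
Moreover $|\nabla\psi|\le C$, independently of $u$. Both integral functionals are Lipschitz on bounded subsets of $L^p$, so the general case follows by approximation. ∎

Identify $X/\mathcal W$ with $\mathcal V$. Write $\widetilde X=\widetilde{\mathcal V}\oplus\mathcal W$, and let $\mathcal V^+$ be the orthogonal complement in $\mathcal V$ of the finite-dimensional space $\widetilde{\mathcal V}$. Since $\Psi(v)\ge\frac12\langle Tv,v\rangle$, we have $I\le0=I(0)$ on $\widetilde{\mathcal V}$. Put
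$$s(e)=\sup_{\mathbb R_+e+\widetilde{\mathcal V}}I,\qquad c_H=\inf_{e\in\mathcal V^+\setminus\{0\}}s(e).$$
Lemma 3 gives
$$
c_*=c_H+M,\qquad\sup_{\widetilde X}J=M. \tag{6}
$$

**Lemma 4.** *Every $H$-solution $E$ maximizes $J_H$ on $\mathbb R_+E+\widetilde X$. The number $c_H$ is a positive critical value of $I$.*

*Proof.* The form $Q(y)=|\operatorname{curl}y|_2^2-\int Ay\cdot y$ is nonpositive on $\widetilde X$. For $t\ge0$ and $y\in\widetilde X$, test the equation with $\frac{t^2-1}2E+ty$ and use (N) for $\widehat F$. This gives
$$J_H(tE+y)-J_H(E)\le\tfrac12Q(y)\le0 .$$

Choose $\vartheta\in[0,1)$ with $\langle Tv,v\rangle\le\vartheta\|v\|^2$ on $\mathcal V^+$. Let $t_n\downarrow0$, and let $e_n\in\mathcal V^+$ be unit vectors with $e_n\rightharpoonup e$. Then $e_n\to e$ in $L^p$. Since $0\le\widehat F\le\varepsilon|u|^2+C_\varepsilon|u|^p$, for every $w\in\mathcal W$ we have
$$\limsup t_n^{-2}\Psi(t_ne_n)\le\lim t_n^{-2}\int H(x,t_n(e_n+w))=\tfrac12|A^{1/2}(e+w)|_2^2 .$$
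Taking the infimum over $w$ bounds the left side by $\vartheta/2$. Hence $I\ge a>0$ on a small sphere in $\mathcal V^+$.

Together with $I\le0$ on $\widetilde{\mathcal V}$ and Lemma 2, this verifies the hypotheses of Rabinowitz's linking theorem [W, Theorem 2.12]. That theorem gives a critical value in $[a,s(e)]$ for every $e\in\mathcal V^+\setminus\{0\}$. By the Palais–Smale condition there is a critical point $v$ with $a\le I(v)\le c_H$. Its component $v^+$ in $\mathcal V^+$ is nonzero, and the first assertion gives $I(v)=s(v^+)\ge c_H$. ∎

### 3.2. Removing the set $Z(E)$

We use the following interior estimate on balls $B_1\subset B_2\subset\mathbb R^3$. Suppose $u\in W^{1,p}(B_2)$ solves $\operatorname{div}\mathcal A(y,\nabla u)=0$, where
$$\mathcal A\cdot\xi\ge c|\xi|^p-k^p,\qquad|\mathcal A|\le C|\xi|^{p-1}+k^{p-1},\qquad 0\le k\in L^6(B_2).$$
Then $\|u\|_{C^\alpha(\overline B_1)}\le C'$, where $\alpha\in(0,1)$ and $C'$ depend only on $p,c,C$ and on bounds for $\|u\|_{W^{1,p}}$ and $|k|_6$. For $p\le3$ this is [S, Theorems 1, 2 and 8]. For $p>3$ it is Morrey's inequality.

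**Lemma 5.** *Let $E$ be an $H$-solution with $|Z(E)|>0$. Then there is a nonzero $\psi\in W_0^{1,p}(\Omega)$ with $\psi\ge0$ and $H(x,E+\nabla\psi)\le H(x,E)$ a.e.*

*Proof.* **Step 1: rescaling.** Put $D=h(x,E)$ and decompose $E$ as in (3). Then $-\Delta z=D$ and $\operatorname{div}D=0$ in $\Omega$. Choose $x_0\in Z(E)$ that is an $L^6$ Lebesgue point of $z$ and an $L^p$ Lebesgue point of $\nabla w$ and $E$. Put $E_0=E(x_0)$. By continuity of $\chi$ and $V$ there is $\delta>0$ such that
$$
H(x,\xi)=0,\quad h(x,\xi)=0\qquad\text{for $x$ near $x_0$ and }|\xi-E_0|\le4\delta. \tag{7}
$$

For small $r$ and $y\in B_2$, let $E_r(y)=E(x_0+ry)$, $D_r(y)=D(x_0+ry)$ and $v_r(y)=z(x_0+ry)-z(x_0)$. Then
$$E_r=E_0+v_r+\nabla u_r,\qquad-\Delta v_r=r^2D_r,\qquad\operatorname{div}D_r=0,$$
where $u_r$ has mean zero. As $r\to0$ we have $v_r\to0$ in $L^6$ and $u_r\to0$ in $W^{1,p}$, while $D_r$ is bounded in $L^{p'}$. All constants below are independent of $r$.

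The interior estimate applies to $\mathcal A(y,\xi)=h(x_0+ry,E_0+v_r(y)+\xi)$, with $k=C(1+|v_r|)$. So $u_r$ is bounded in $C^\alpha(\overline B_1)$, and hence tends to zero uniformly there.

The difference between $v_r$ and the Newtonian potential of $r^2\mathbf 1_{B_2}D_r$ is harmonic and tends to zero in $L^1(B_2)$. Therefore, for small $r$ and a.e. $y\in B_1$,
$$
|u_r(y)|\le\frac\delta8,\qquad|v_r(y)|\le\delta+r^2\int_{B_2}\frac{|D_r(y')|}{|y-y'|}\,dy'. \tag{8}
$$

Let $e=D_r\cdot(E_r-E_0)$. Monotonicity of $h$ and (7) give $e\ge4\delta|D_r|$. Convexity gives $e\ge H(x_0+ry,E_r)\ge c|D_r|^{p'}-C$. Since $p'>6/5$, we obtain
$$
4\delta|D_r|\le e,\qquad|D_r|^{6/5}\le Ce. \tag{9}
$$

**Step 2: iteration over level sets.** On $\overline B_1$ put $\phi=\delta(1-|y|)-u_r$. Define $S_0=B_2$ and, for $j\ge1$,
$$t_j=\tfrac\delta2(1-2^{-j}),\qquad S_j=\{y\in B_1:\phi>t_j\}\Subset B_1.$$
Let $a_j=\int_{S_j}e$, so that $a_j\le a_0\le C$. With $\kappa=2^{1/\alpha}$, the Hölder bound on $\phi$ gives
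$$\operatorname{dist}(S_{j+1},\mathbb R^3\setminus S_j)\ge c\kappa^{-j}\qquad(j\ge1).$$

Split the integral in (8) over $S_j$ and the sets $S_i\setminus S_{i+1}$ with $0\le i<j$. For $j\ge0$ and a.e. $y\in S_{j+1}$ this gives
$$
|v_r(y)|\le\delta+Cr^2\sum_{i<j}\kappa^ia_i+r^2\int_{S_j}\frac{|D_r(y')|}{|y-y'|}\,dy'. \tag{10}
$$

Test $\operatorname{div}D_r=0$ with $(\phi-t_{j+1})_+$. Since $E_r-E_0=v_r-\delta y/|y|-\nabla\phi$, we get
$$a_{j+1}\le\int_{S_{j+1}}|D_r|(\delta+|v_r|).$$
The Hardy–Littlewood–Sobolev inequality and (9) give
$$\iint_{S_j\times S_j}\frac{|D_r(y)||D_r(y')|}{|y-y'|}\le C\|D_r\|_{L^{6/5}(S_j)}^2\le Ca_j^{5/3}\le Ca_j .$$
Consequently
$$a_{j+1}\le\Big(2\delta+Cr^2\sum_{i<j}\kappa^ia_i\Big)\frac{a_{j+1}}{4\delta}+Cr^2a_j .$$

Fix $r$ so small that $2Cr^2a_0\le\delta$ and $4Cr^2\le(2\kappa)^{-1}$. If $a_i\le(2\kappa)^{-i}a_0$ for all $i\le j$, the bracket is at most $3\delta$, and so $a_{j+1}\le a_j/(2\kappa)$. By induction, $a_j\le(2\kappa)^{-j}a_0$ for all $j$.

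**Step 3: the perturbation.** By Step 2, $D_r=0$ a.e. on $\bigcap_jS_j$. Letting $j\to\infty$ in (10) gives $|v_r|\le2\delta$ a.e. on the open set $S=\{\phi>\delta/2\}$, which contains $0$. There
$$|E_r+\nabla\phi-E_0|=\big|v_r-\delta y/|y|\big|\le3\delta .$$
Take $\psi(x_0+ry)=r(\phi(y)-\delta/2)_+$, extended by zero. By (7), $H(x,E+\nabla\psi)=0\le H(x,E)$ a.e. on $x_0+rS$. Elsewhere $\nabla\psi=0$ a.e. ∎

**Proof of Theorem A.** Let $v$ be a critical point of $I$ at level $c_H$, and let $E^0$ minimize $\int H$ on $v+\mathcal W$. The set of $\psi\in W_0^{1,p}(\Omega)$ for which $E^0+\nabla\psi$ is also a minimizer is nonempty, closed, convex and bounded. Choose $\psi_0$ in this set maximizing $\int_\Omega\psi$, and put $E=E^0+\nabla\psi_0$.

By Lemma 2, $E$ is an $H$-solution. If $|Z(E)|>0$, Lemma 5 contradicts the maximality of $\psi_0$. Hence $|Z(E)|=0$. By (5) and (6), $E$ solves (1) and $J(E)=c_H+M=c_*>M$. In particular $E\notin\widetilde X$.

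Now let $E'\notin\widetilde X$ be any solution of (1) with $|Z(E')|=0$. It is an $H$-solution, so (5) and Lemma 4 give
$$J(tE'+y)\le J_H(tE'+y)+M\le J_H(E')+M=J(E')\qquad(t\ge0,\ y\in\widetilde X).$$
Thus $E'\in\mathcal N$. This applies to $E$ too. Finally, $J\ge c_*$ on $\mathcal N$ by definition. ∎

## 4. A monotone substitute for the material law

Assume from now on the hypotheses of Theorem B. For $x\in\Omega_0$ write $g(x,sn)=\gamma(x,s)n$, where $|n|=1$ and $s\in\mathbb R$. The function $\gamma$ is continuous and odd in $s$. Put
$$\gamma^-(x,s)=\min_{t\ge s}\gamma(x,t),\qquad\gamma^+(x,s)=\max_{t\le s}\gamma(x,t).$$
By (2) and (4), these functions are finite and continuous. They are nondecreasing in $s$, and they satisfy $\gamma^-\le\gamma\le\gamma^+$ and $\gamma^-(x,s)=-\gamma^+(x,-s)$. Define
$$P=\{(x,sn,\sigma n):x\in\Omega_0,\ |n|=1,\ \gamma^-(x,s)<\sigma<\gamma^+(x,s)\}.$$

**Lemma 6.** *There are an even, convex, admissible $H$ and an open set $O\subset\Omega_0\times\mathbb R^3$ such that $h=g$ outside $O$, while on $O$ the map $h$ is smooth, $\partial_uh$ is positive definite, and $(x,u,h(x,u))\in P$.*

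*Proof.* Let $\Phi(x,s)=\int_0^s\gamma(x,t)\,dt$, let $\Phi_0$ be its convex envelope in $s$, and let $\gamma_0=\partial_s\Phi_0$. Each $s$ lies in a possibly degenerate interval $[s_1,s_2]$ on which $\Phi_0(x,\cdot)$ is affine, with
$$\Phi_0(x,s_i)=\Phi(x,s_i),\qquad\gamma_0(x,s)=\gamma(x,s_i)\qquad(i=1,2).$$
Hence $\gamma^-\le\gamma_0\le\gamma^+$. Taking a convex combination of (2) at $s_1$ and $s_2$ gives
$$
\gamma_0s-2\Phi_0\ge c|s|^p-C. \tag{11}
$$
Also $\gamma_0$ is odd, $|\gamma_0|\le C(1+|s|^{p-1})$ and $|\Phi_0(x,0)|\le C$. The $s_i$ stay bounded when $s$ does, so $\Phi_0$ is jointly continuous. Since it is convex and differentiable in $s$, $\gamma_0$ is jointly continuous too.

Let $\pi_{x,s}$ be the nearest-point projection of $\mathbb R$ onto $[\gamma^-(x,s),\gamma^+(x,s)]$, and set
$$\beta_1(x,s)=\frac14\int_{-2}^2\pi_{x,s}\big(\gamma_0(x,s)+\tanh s+\tau\big)\,d\tau .$$
The integrand is continuous, nondecreasing in $s$, and within $3$ of $\gamma_0$. Near each point of the open set $O_1=\{\gamma^-<\gamma^+\}$, the argument of $\pi_{x,s}$ lies strictly between $\gamma^-$ and $\gamma^+$ for a fixed interval of values of $\tau$. So on $O_1$ we have $\gamma^-<\beta_1<\gamma^+$, and the distribution $\partial_s\beta_1$ is locally bounded below by a positive constant.

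Take a smooth locally finite partition of unity $(\zeta_k)$ on $O_1$ with compact supports, and mollifiers $\rho_k$. Put $\beta=\sum_k\zeta_k(\rho_k*\beta_1)$. Then
$$\partial_s\beta=\sum_k\zeta_k\,(\rho_k*\partial_s\beta_1)+\sum_k\partial_s\zeta_k\,(\rho_k*\beta_1-\beta_1).$$
If each mollification radius is small enough, then on $O_1$
$$\partial_s\beta>0,\qquad\gamma^-<\beta<\gamma^+,\qquad|\beta-\gamma_0|\le4 .$$
Replacing $\beta$ by its odd part in $s$ preserves these properties.

Outside $O_1$ put $\beta=\gamma=\gamma^\pm$. Since $\gamma^-\le\beta\le\gamma^+$, the function $\beta$ is continuous. It is also nondecreasing in $s$. Indeed, if $[s,s']$ contains a point $t$ with $(x,t)\notin O_1$, then $\beta(x,s)\le\gamma^+(x,t)=\gamma^-(x,t)\le\beta(x,s')$.

Set $H(x,u)=\int_0^{|u|}\beta(x,s)\,ds$ on $\Omega_0$, and $H=G$ elsewhere. This $H$ is even and convex. It is admissible by (11) and $|\beta-\gamma_0|\le4$.

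Let $O=\{(x,u):(x,|u|)\in O_1\}$. On $O$ the map $h=\beta(x,|u|)u/|u|$ is smooth, also at $u=0$ because $\beta$ is smooth and odd. The eigenvalues of $\partial_uh$ are $\partial_s\beta$ and $\beta/s$, the latter read as $\partial_s\beta$ at $s=0$. Both are positive. ∎

**Lemma 7.** *Let $H$ and $O$ be as in Lemma 6, and let $E$ be an $H$-solution. There is an open set $\omega\subset\Omega_0$ on which $E$ is continuous and $(x,E(x))\in O$, such that $(x,E(x))\notin O$ for a.e. $x\notin\omega$.*

*Proof.* Let $x_0$ be an $L^p$ Lebesgue point of $E$, with value $E_0$, such that $(x_0,E_0)\in O$. It suffices to show that $E$ is continuous near $x_0$.

Choose $\delta$ with $K=\overline B_{3\delta}(x_0)\times\overline B_{3\delta}(E_0)\subset O$. For $|x-x_0|\le3\delta$, $|\xi-E_0|\le2\delta$ and $\zeta\in\mathbb R^3$, the difference $d=h(x,\xi+\zeta)-h(x,\xi)$ satisfies
$$
\begin{gathered}
d\cdot\zeta\ge c(|\zeta|^2+|\zeta|^p),\qquad|d|\le C(|\zeta|+|\zeta|^{p-1}),\\
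|d-\partial_uh(x,\xi)\zeta|\le C(|\zeta|^2+|\zeta|^p).
\end{gathered}\tag{12}
$$
For $|\zeta|\le\delta$ this follows from Taylor's formula. For $|\zeta|\ge\delta$ the upper bounds follow from (2). In that range, monotonicity along rays gives $d\cdot\zeta\ge c\delta|\zeta|$, and (4) gives the lower bound for large $\zeta$.

Define the excess
$$\mathcal E(y,r,\xi)=r+\frac1{|B_r|}\int_{B_r(y)}\big(|E-\xi|^2+|E-\xi|^p\big).$$

**Claim.** There are $\theta\in(0,\frac12)$ and $C_0,\varepsilon_0>0$ with the following property. If $|y-x_0|\le\delta$, $|\xi-E_0|\le\delta$ and $\varepsilon^2:=\mathcal E(y,r,\xi)\le\varepsilon_0^2$, then $\mathcal E(y,\theta r,\xi')\le\varepsilon^2/2$ for some $\xi'$ with $|\xi'-\xi|\le C_0\varepsilon$.

The constants $C_0$ and $\theta$ are specified below and depend only on $h|_K$. Suppose the claim fails along $(y_n,r_n,\xi_n)$ with $\varepsilon_n\to0$. We may assume that $\partial_uh(y_n,\xi_n)$ converges to a positive definite matrix $L$. With $D=h(x,E)$, define on $B_1$
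$$e_n=\frac{E(y_n+r_n\,\cdot)-\xi_n}{\varepsilon_n},\qquad d_n=\frac{D(y_n+r_n\,\cdot)-h(y_n,\xi_n)}{\varepsilon_n}.$$
We have $r_n\le\varepsilon_n^2$ and $\int_{B_1}(|e_n|^2+\varepsilon_n^{p-2}|e_n|^p)\le|B_1|$. By (12), $d_n$ is bounded in $L^{p'}$ and $d_n-Le_n\to0$ in $L^1$. The equation gives
$$\operatorname{div}d_n=0,\qquad\operatorname{curl}\operatorname{curl}e_n=r_n^2\varepsilon_n^{-1}D(y_n+r_n\,\cdot)\to0\quad\text{in }L^{p'}\subset H^{-1}.$$

Decompose $e_n=v_n+\nabla w_n$ orthogonally in $L^2(B_1)$, with $w_n\in H_0^1$ and $\operatorname{div}v_n=0$. Since $\Delta v_n\to0$ in $H^{-1}$, the field $v_n$ is harmonic up to an error tending to zero in $H_0^1$. Along a subsequence, $v_n\to v$ in $L^p_{loc}$ with $v$ harmonic. Since $p<6$, we may also assume $w_n\to w$ in $L^p$.

Thus $e_n\rightharpoonup e=v+\nabla w$ in $L^2$, and $\operatorname{div}(L\nabla w)=-\operatorname{div}(Lv)$. By linear elliptic theory $e$ is smooth, and $|e|+|\nabla e|\le C_0$ on $B_{1/2}$ with $C_0$ depending only on $h|_K$. This is our $C_0$, and we choose $\theta$ with $\theta+C_0^2\theta^2<\frac12$.

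Put
$$\bar d_n(x)=\varepsilon_n^{-1}\big(h(y_n+r_nx,\xi_n+\varepsilon_ne(x))-h(y_n,\xi_n)\big).$$
Then $\bar d_n\to Le$ locally uniformly. For $0\le\eta\in C_c^\infty(B_1)$ it follows that $\int\eta\,\bar d_n\cdot(e_n-e)\to0$. Testing $\operatorname{div}d_n=0$ with $\eta(w_n-w)\in W_0^{1,p}$ gives
$$\int\eta\,d_n\cdot(e_n-e)=\int d_n\cdot\big(\eta(v_n-v)-(w_n-w)\nabla\eta\big)\to0 .$$
The first inequality in (12) now yields $\int\eta\,(|e_n-e|^2+\varepsilon_n^{p-2}|e_n-e|^p)\to0$. Hence
$$\limsup\varepsilon_n^{-2}\,\mathcal E(y_n,\theta r_n,\xi_n+\varepsilon_ne(0))\le\theta+C_0^2\theta^2<\tfrac12 .$$
This contradiction proves the claim.

Choose $r$ so that $\mathcal E(y,r,E_0)^{1/2}<\min\{\varepsilon_0,\delta/(4C_0)\}$ at $y=x_0$, and hence for all $y$ near $x_0$. The claim can then be iterated, because the total displacement of $\xi$ stays below $\delta$. This gives $\mathcal E(y,\theta^kr,\xi_k(y))\le2^{-k}\varepsilon_0^2$ for all $k$. By Campanato's criterion, $E$ is Hölder continuous near $x_0$. ∎

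## 5. Convex integration and proof of Theorem B

**Proposition 8.** *Let $B\Subset\Omega_0$ be a ball. Let $z_0=(E_0,D_0)$ be continuous on $\overline B$, with $(x,z_0(x))\in P$ and $|D_0|<R$. For every $\varepsilon_1>0$ there is $\varphi\in X\cap L^\infty$, vanishing outside $B$, such that $\operatorname{curl}\operatorname{curl}\varphi\in L^\infty(\mathbb R^3)$, $0<|\operatorname{curl}\varphi|_2<\varepsilon_1$, and*
$$D_0+\operatorname{curl}\operatorname{curl}\varphi=g(x,E_0+\varphi),\qquad|g(x,E_0+\varphi)|\le R\qquad\text{a.e. in }B.$$

*Proof.* **Step 1: an open set of states.** Let $\Sigma=\{(E,D)\in\mathbb R^6:E\times D=0\}$ and
$$P_R=\{(x,E,D)\in P:x\in B,\ |D|<R\}.$$
This set is bounded by (4). It is relatively open in $B\times\Sigma$: a point $(sn,\sigma n)$ of $\Sigma$ determines $(s,\sigma)$ continuously up to a common sign, and the strict inequalities defining $P$ are invariant under that sign.

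Let $U$ be the union of $P_R$ and all segments $\{x\}\times[z_-,z_+]$ such that

- both endpoints lie in $P_R$;
- the direction is $(a,b)$ for some orthonormal $a,b\in\mathbb R^3$;
- both components of $z_\pm$ lie in $\operatorname{span}(a,b)$.

Then $U$ is bounded and $|D|<R$ on $U$. We show that $U$ is open in $B\times\mathbb R^6$. If $E,D\in\operatorname{span}(a,b)$, then $(E+ta,D+tb)\in\Sigma$ exactly when
$$q(t)=t^2+(E\cdot a+D\cdot b)\,t+(E\times D)\cdot(a\times b)$$
vanishes.

At an interior point of one of the segments, $q$ has roots $t_-<0<t_+$, so $E\times D\ne0$. For nearby $(E',D')$ choose an orthonormal basis of $\operatorname{span}(E',D')$ close to $(a,b)$. The roots move continuously, so the new endpoints lie in $P_R$ by relative openness. Hence nearby points lie in $U$.

Next let $(x,E,D)$ be close to a point of $P_R$. If $E\times D=0$, it lies in $P_R$. Otherwise choose an orthonormal basis $(a,b)$ of $\operatorname{span}(E,D)$ with orientation opposite to $(E,D)$. Rotating this basis by $\pi$ changes the sign of $E\cdot a+D\cdot b$, so some rotation makes it zero. Then $q(t)=t^2-|E\times D|$ has two small roots of opposite sign, and both endpoints lie in $P_R$. Thus $U$ is open.

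**Step 2: splitting.** A *wave segment* is a nondegenerate segment $\{x\}\times[z_-,z_+]\subset U$ with direction $(a,b)$, where $|a|=1$ and $a\cdot b=0$. For open $U'\subset U$, let $\Lambda(U')$ be the union of $U'$ and all wave segments with both endpoints in $U'$. Translating segments shows that $\Lambda(U')$ is open.

Let $U_\varepsilon=\{(x,E,D)\in U:|D-g(x,E)|<\varepsilon\}$, and let $(x,sn,\sigma n)\in P_R$. The set of $s'$ with $\gamma^-(x,s')<\sigma<\gamma^+(x,s')$ is the interval $(s_-,s_+)$, where
$$s_-=\inf\{t:\gamma(x,t)>\sigma\},\qquad s_+=\sup\{t:\gamma(x,t)<\sigma\}.$$
We have $\gamma(x,s_\pm)=\sigma$. Using the direction $(n,0)$, we conclude that $P_R\subset\Lambda(U_\varepsilon)$. By the definition of $U$,
$$
\Lambda(\Lambda(U_\varepsilon))=U. \tag{13}
$$

**Step 3: oscillations.** Write $\mathcal L\varphi=(\varphi,\operatorname{curl}\operatorname{curl}\varphi)$, and let
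$$\mathcal S_0=\{z=z_0+\mathcal L\varphi:\ \varphi\in C_c^\infty(B,\mathbb R^3),\ (x,z(x))\in U\text{ for all }x\in B\}.$$
Let $z\in\mathcal S_0$, let $U'\subset U$ be open, and let $\varepsilon>0$. We claim that every weak $L^2$ neighbourhood of $z$ contains some $z'\in\mathcal S_0$ with
$$
|\{x:(x,z'(x))\notin U'\}|\le|\{x:(x,z(x))\notin\Lambda(U')\}|+\varepsilon. \tag{14}
$$

By continuity and Vitali's theorem, cover the open set $\{x:(x,z(x))\in\Lambda(U')\}$, up to measure $\varepsilon/2$, by finitely many disjoint closed balls of two kinds. On a ball of the first kind, $(x,z(x))\in U'$, and we do nothing. On a ball $B'$ of the second kind there are a fixed wave direction $(a,b)$ and fixed $t_-<0<t_+$ such that, for $x\in B'$, the segment $\{x\}\times\big(z(x)+[t_-,t_+](a,b)\big)$ lies in $U$ and has endpoints in $U'$.

Choose a smooth periodic function $\Theta$ such that $\Theta''$ takes values in $[t_-,t_+]$ and equals $t_-$ or $t_+$ on most of a period. Choose a cutoff $0\le\eta\le1$, supported in the interior of $B'$ and equal to $1$ on most of it. Set
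$$\varphi_k=\nabla\big(k^{-1}\eta\,\Theta'(ka\cdot x)\big)-k^{-2}\eta\,\Theta(ka\cdot x)\,b .$$
Since $a\cdot b=0$ and $\operatorname{curl}\operatorname{curl}=\nabla\operatorname{div}-\Delta$,
$$\mathcal L\varphi_k=\eta\,\Theta''(ka\cdot x)\,(a,b)+O(1/k)\quad\text{uniformly},\qquad\mathcal L\varphi_k\rightharpoonup0 .$$
Add these perturbations to $z$. As $U$ and $U'$ are open, for large $k$ the result lies in $\mathcal S_0$ and satisfies (14).

**Step 4: Baire category.** Let $\mathcal S$ be the weak closure of $\mathcal S_0$ in $L^2(B)$. It is a compact metrizable space, bounded in $L^\infty$, and its elements satisfy $|D|\le R$. Consider on it the defect
$$\mathcal D(E,D)=\int_B|D-g(x,E)|\,dx .$$
Apply (14) first with $U'=\Lambda(U_\varepsilon)$ and then with $U'=U_\varepsilon$. By (13), the set $\{\mathcal D\le C\varepsilon\}$ is dense in $\mathcal S$ for every $\varepsilon>0$.

The functional $\mathcal D$ is the pointwise limit of the continuous functionals $z\mapsto\mathcal D(\rho_j*z)$, where $\rho_j$ are mollifiers and $z$ is extended by zero. By Baire's theorem its points of continuity are dense. It must vanish at each of them.

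Every $z\in\mathcal S$ is a weak limit of fields $z_0+\mathcal L\varphi_k\in\mathcal S_0$. Since
$$|\nabla\operatorname{curl}\varphi_k|_2=|\operatorname{curl}\operatorname{curl}\varphi_k|_2\le C,$$
the sequence $(\varphi_k)$ is bounded in $X$. So $z=z_0+\mathcal L\varphi$ with $\varphi\in X$, where $\mathcal L\varphi$, computed on $\mathbb R^3$, is bounded and vanishes outside $B$.

By the same bound and Rellich's theorem, $z\mapsto\operatorname{curl}\varphi$ is continuous from $\mathcal S$ to $L^2$. Hence $\{0<|\operatorname{curl}\varphi|_2<\varepsilon_1\}$ is open in $\mathcal S$. It is nonempty, as one sees by taking for $\varphi$ a small multiple of any test field with nonzero curl. It therefore contains a zero of $\mathcal D$. ∎

**Proof of Theorem B.** Take $H$ from Lemma 6. Let $E$ be an $H$-solution, put $D=h(x,E)$, and take $\omega$ from Lemma 7. Outside $\omega$ we have $D=g(x,E)$ a.e. On $\omega$ the pair $(E,D)$ is continuous and $(x,E,D)\in P$.

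Cover almost all of $\omega$ by disjoint balls $B^j\Subset\omega$, $j\ge1$, on each of which the oscillation of $|D|$ is at most $1$. Apply Proposition 8 on $B^j$ with $R=1+\sup_{B^j}|D|$ and $\varepsilon_1=2^{-j}$. This gives fields $\varphi_j$ with
$$|g(x,E+\varphi_j)|\le2+|D|\le C(1+|E|^{p-1})\quad\text{a.e. in }B^j .$$
Using (4), we obtain
$$|\varphi_j|\le C(1+|E|),\qquad|\operatorname{curl}\operatorname{curl}\varphi_j|\le2+2|D|,$$
with $C$ independent of $j$. Since the balls are disjoint, $\sum_j\varphi_j$ converges in $X$ and $\sum_j\operatorname{curl}\operatorname{curl}\varphi_j$ converges in $L^{p'}$.

The field $E'=E+\sum_j\varphi_j\in X$ therefore satisfies $\operatorname{curl}\operatorname{curl}E'=g(x,E')$ in distributions. By density it solves (1). Moreover
$$|\operatorname{curl}E'|_2\ge|\operatorname{curl}E|_2-1,$$
and by Lemma 2 the right side can be made arbitrarily large.

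Finally, by (2), every solution $E'$ satisfies
$$|\operatorname{curl}E'|_2^2=\int g(x,E')\cdot E'\le C(1+|E'|_p^p),\qquad2J(E')\ge c|E'|_p^p-C .$$
So the energies tend to $+\infty$ as well. The last sentence of the theorem holds because (H1) implies that $F$ is convex and admissible (Section 3.1). ∎

**Proof of Proposition C.** Every solution satisfies $J(E)=(\frac12-\frac1p)|E|_p^p$. For $\gamma(s)=(|s|^{p-2}-\lambda)s$ we have $\gamma^-(0)<0<\gamma^+(0)$. So Proposition 8 applies on any ball $B\Subset\Omega$ with $z_0=0$ and $R=1$. It gives a solution $\varphi$ with nonzero curl, vanishing outside $B$ and bounded independently of $B$. Thus $0<J(\varphi)\le C|B|$. ∎

**Remark.** The proofs of Theorems A and B also apply to $\operatorname{curl}(\mu^{-1}\operatorname{curl}E)$, where $\mu$ is bounded, measurable, symmetric, uniformly positive definite and equal to the identity on $\Omega_0$. One uses the norm $|\mu^{-1/2}\operatorname{curl}E|_2$. All local arguments take place in $\Omega_0$.
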